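\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbf M}
\newcommand{\E}{\mathcal E}
\newcommand{\res}{\,\llcorner\,}
\newcommand{\dv}{\operatorname{div}_T}

\begin{document}

\title[Power weights, codimension and nonpositive curvature]
{Isoperimetric inequalities with power weights\\ in arbitrary codimension\\ and nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp isoperimetric inequalities for integral cycles of any codimension in Cartan--Hadamard manifolds, where the cycle and its filling are weighted by two different powers $r^k$ and $r^l$ of the distance to a point. The constant is that of a centered Euclidean ball. For fillings of dimension $N\ge3$ we obtain the full range of exponents when $l\le0$. When $l>0$, the range comes within $2/(k+N-1)$ of the symmetry breaking threshold, and for $N\ge6$ the constant is determined up to a factor $e^{-1/(N-5)^2}$ in the remaining strip. As a consequence, Caffarelli--Kohn--Nirenberg inequalities with increasing weights hold with their Euclidean constants on all Cartan--Hadamard manifolds, in a corresponding range.

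\medskip\noindent
{\sl Key words: weighted isoperimetric inequality, integral current, Cartan--Hadamard manifold, Caffarelli--Kohn--Nirenberg inequality}

\noindent
{\sl 2020 Mathematics Subject Classification:} 49Q20, 49Q15, 53C20, 46E35
\end{abstract}
\maketitle

\section{Introduction}

Isoperimetric problems with different densities for perimeter and volume have been studied extensively, see \cite{ABCMP}, \cite{ChiHo}, \cite{C}, \cite{DHHT}, \cite{Howe}. The basic example is $\R^N$ with perimeter density $|x|^k$ and volume density $|x|^l$. Alvino, Brock, Chiacchio, Mercaldo and Posteraro \cite{ABCMP} showed that centered balls can be optimal only if $k\ge l(N-1)/N$ and
\begin{equation}\label{FS}
(l+1-k)(k+N-1)\le N-1 .
\end{equation}
They proved optimality in a part of this range and conjectured it in the rest. The conjecture was settled by McGillivray \cite{McG} for $N=2$ and by Fan, Li and Zhang \cite{FLZ} for $N\ge3$. By rearrangement it gives the symmetry range in the {\sl Caffarelli--Kohn--Nirenberg inequalities} \cite{CKN}, which for $p=2$ is the theorem of Dolbeault, Esteban and Loss \cite{DEL}.

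These results concern domains in Euclidean space, and their proofs use its rotations and dilations. The unweighted inequality holds in much greater generality. Almgren \cite{Alm} extended it to cycles of any codimension. Its validity on Cartan--Hadamard manifolds, that is, on complete simply connected manifolds of nonpositive sectional curvature, was proved in low dimensions in \cite{Cr}, \cite{Kl}, \cite{Sch}, \cite{CGW}, and recently in all dimensions and codimensions in \cite{O1}, \cite{O2}; see also \cite{ADNR}.

Here we ask whether the weighted inequality is equally general. Let $X$ be a Cartan--Hadamard manifold of dimension at least $N$, let $o\in X$, and let $r$ be the distance to $o$. For an integral $(N-1)$-cycle $T$ in $X$, with mass measure $\|T\|$, put
$$
\M_k(T):=\int r^k\,d\|T\|,\qquad
V_l(T):=\inf\Big\{\int r^l\,d\|S\|:\ \partial S=T\Big\},
$$
where $S$ runs over integral $N$-currents. All currents have compact support. Our problem is the following:

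\medskip
{\sl Minimize $\M_k(T)$ among all integral $(N-1)$-cycles $T$ in $X$ with prescribed filling volume $V_l(T)$.}
\medskip

\noindent
If $\dim X=N$ and $T=\partial\Omega$, then $\M_k(T)=\int_{\partial\Omega}r^k$ and $V_l(T)=\int_\Omega r^l$.

\begin{theorem}\label{main}
Let $N\ge3$, $l+N>0$ and
\begin{equation}\label{adm}
l\,\frac{N-1}{N}\le k\le l+1 .
\end{equation}
Suppose that we are in one of the cases
\\
{\bf (i)} $k=l+1$;
\\
{\bf (ii)} $l\le0$;
\\
{\bf (iii)} $N\ge4$ and $(l+1-k)(k+N-1)\le N-3+2(l+1-k)^2$.
\\
Then every integral $(N-1)$-cycle $T$ in every Cartan--Hadamard manifold satisfies
\begin{equation}\label{mainineq}
\M_k(T)\ge C^{rad}_{k,l,N}\,V_l(T)^{(k+N-1)/(l+N)},
\end{equation}
where $C^{rad}_{k,l,N}:=(N\omega_N)^{(l+1-k)/(l+N)}(l+N)^{(k+N-1)/(l+N)}$ is the constant of a centered ball in $\R^N$. If $\dim X=N$, or if $l\ge0$, this constant is the best possible one for each pair $(X,o)$.
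\end{theorem}

Some comments are in order. For $k=l=0$ we recover the inequalities of \cite{Alm} and, in the smooth setting, of \cite{O2}. Condition \eqref{adm} is necessary (Section 4), so the range in case {\bf (ii)} is complete. It contains the segment $l=0\le k\le1$, which compares the ordinary filling volume with a moment of the cycle. To our knowledge, the inequalities with $0<k<l+1$ are new both for cycles of higher codimension in Euclidean space and for domains in general Cartan--Hadamard manifolds.

When $l>0$ we do not reach the threshold \eqref{FS}, and for domains in $\R^N$ our range is smaller than the known one. For each $k$, the undecided values of $l$ lie in an interval of length $2/(k+N-1)$. In high dimensions the constant can deviate only very little there.

\begin{theorem}\label{almost}
Let $N\ge6$ and $l+N>0$. If \eqref{FS} and \eqref{adm} hold, then \eqref{mainineq} holds with the constant $e^{-1/(N-5)^2}C^{rad}_{k,l,N}$.
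\end{theorem}

No symmetrization is available in our setting. Following Almgren, we study an extremal cycle, chosen as in \cite{O2}. On it we use the sharp Sobolev inequality with a mean curvature term. For smooth submanifolds that inequality is due to \cite{O1} and \cite{CM}, see also \cite{ChenMa}; we adapt the arguments of \cite{O1}, \cite{O2} to obtain it on our cycles. The weights are handled by two further ideas. One is a test function for which the weighted Euler--Lagrange equation completes a square (Lemma \ref{square}). The other is to treat the exponent $k$ as an unknown of the variational problem, and to show that the extremum occurs at the smallest admissible $k$ (Lemma \ref{logmoment}).

The paper is arranged as follows. Section 2 contains the notation and the Sobolev inequality. Extremal cycles are constructed in Section 3, and necessary conditions are given in Section 4. Theorems \ref{main} and \ref{almost} are proved in Section 5, where we also treat equality for domains (Theorem \ref{equality}). Section 6 gives a P\'olya--Szeg\H{o} principle, best constants in Caffarelli--Kohn--Nirenberg inequalities on $X$ (Theorem \ref{ckn}), and an eigenvalue bound.

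\section{Notation and preliminary results}

We always assume $N\ge3$, $l+N>0$ and $k+N-1>0$. We write $\omega_j$ for the volume of the unit ball of $\R^j$, and
\begin{gather*}
d:=N-1,\qquad \sigma:=N\omega_N,\qquad Q:=l+N,\\
m:=k+d,\qquad c:=m/d,\qquad \alpha:=Q-m=l+1-k .
\end{gather*}
Then \eqref{adm} reads $0\le d\alpha\le m$, and \eqref{FS} reads $m\alpha\le d$.

For $y\in X$ let $r_y$ be the distance to $y$ and $\log_y:=\exp_y^{-1}$. We use the following standard facts. The Hessian of $r_y^2/2$ is at least the metric $g$. Balls are convex. The map $\log_y$ and the nearest point projections onto closed convex sets are $1$-Lipschitz. The map $H_s:=\exp_y(s\log_y\cdot)$ is $s$-Lipschitz for $0\le s\le1$. Consequently the cone $S$ with vertex $y$ over a $d$-cycle $T$ satisfies
\begin{equation}\label{cone}
\partial S=T,\qquad \int F\,d\|S\|\le\int r_y(x)\int_0^1 s^dF(H_sx)\,ds\,d\|T\|(x)\quad(F\ge0).
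\end{equation}

For integral currents we refer to \cite{Fed}; $\M$ is the unweighted mass. Given a $d$-cycle $T$, we write $Du$ for the gradient in $X$, $\nabla u$ for its part tangent to $T$, $Z^\perp$ for the normal part of a vector, and $\dv$ for the tangential divergence. Almgren's theorem \cite{Alm} says that every integral $(d-1)$-cycle $B$ in a Euclidean space bounds an integral current $W$ with
\begin{equation}\label{almgren}
\M(B)\ge d\,\omega_d^{1/d}\,\M(W)^{(d-1)/d}.
\end{equation}

We also quote the lemmas ``Comparison maps'' and ``Balancing a nonatomic measure'' of \cite[Section 2]{O1}. The map $\Phi$ below is $\log_y$ followed by a dilation and inverse stereographic projection, and $e^\psi=a/(1+a^2r_y^2/4)$. The parameters $y$ and $a$ come from Brouwer's theorem, in the spirit of Li and Yau \cite{LY}.

\begin{lemma}[\cite{O1}]\label{balance}
Let $\pi$ be a compactly supported probability measure on $X$ without atoms. There are a smooth map $\Phi$ from $X$ to the unit sphere of a Euclidean space and a smooth function $\psi$ on $X$ such that $\int\Phi\,d\pi=0$, $|d\Phi(Z)|\le e^\psi|Z|$ for all vectors $Z$, and
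\begin{equation}\label{hess}
D^2\psi\le d\psi\otimes d\psi-\tfrac12\big(e^{2\psi}+|D\psi|^2\big)g .
\end{equation}
\end{lemma}

\begin{proposition}\label{sobolev}
Let $T\ne0$ be an integral $d$-cycle supported in a closed ball $K\subset X$, and let $\mu:=\|T\|$. Assume:

{\rm (H1)} There is a bounded normal field $h$ with $\int\dv Y\,d\mu=d\int\langle h,Y\rangle\,d\mu$ for all $C^1$ vector fields $Y$.

{\rm (H2)} For every $\eta>0$ there is $\delta>0$ such that $\mu(E)\le(1+\eta)\M(W)$ whenever $y\in K$, $E\subset B_\delta(y)$, $T\res E$ is integral, and $W$ is an integral current in $K\cap\overline B_\delta(y)$ with $\partial W=\partial(T\res E)$.

\noindent
If $d=2$, then $\int|h|^2d\mu\ge4\pi$. If $d\ge3$, then, with $2^*:=\frac{2d}{d-2}$ and $a_d:=\frac4{d(d-2)}$,
\begin{equation}\label{sob}
\E(u):=\int\big(a_d|\nabla u|^2+|h|^2u^2\big)d\mu\ge\sigma^{2/d}\|u\|_{2^*}^2\qquad\forall u\in C^1(X).
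\end{equation}
\end{proposition}

\begin{proof}
All integrals and norms refer to $\mu$.

Let $d=2$. We use the monotonicity argument of \cite{Si}, \cite{Sch}. Take a point $y$ where $\mu$ has density at least one. For a.e.\ $\delta>0$ we may insert $Y=r_yDr_y/\max(r_y,\delta)^2$ in (H1). We have $\dv Y\ge2/\delta^2$ in $B_\delta(y)$ and $\dv Y\ge2|Y^\perp|^2$ outside. Since $\langle h,Y\rangle-|Y^\perp|^2\le|h|^2/4$,
$$
\big(\delta^{-2}-\delta^{-1}\|h\|_\infty\big)\mu(B_\delta(y))\le\tfrac14\int|h|^2 ,
$$
and we let $\delta\to0$.

Now let $d\ge3$. Let $H^1$ be the closure of $\{(u,\nabla u):u\in C^1(X)\}$ in $L^2\times L^2$. By (H1), applied to $uY$, the second component is determined by the first.

{\bf 1.} {\sl For every $\eta>0$ there is $C_\eta$ such that}
\begin{equation}\label{aubin}
\sigma^{2/d}\|u\|_{2^*}^2\le(1+\eta)\,a_d\|\nabla u\|_2^2+C_\eta\|u\|_2^2\qquad\forall u\in H^1 .
\end{equation}
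Let $u\in C^1$ be supported in $B_\delta(y)$, $y\in K$. For a.e.\ $s>0$ the current $T_s:=T\res\{|u|>s\}$ is integral. Fill $\partial T_s$ by \eqref{almgren} in normal coordinates at $y$, and project the filling onto $K\cap\overline B_\delta(y)$. Then (H2) gives
$$
\M(\partial T_s)\ge(1-o(1))\,d\,\omega_d^{1/d}\mu(\{|u|>s\})^{(d-1)/d},
$$
with $o(1)\to0$ uniformly as $\delta\to0$. By the coarea formula and the usual P\'olya--Szeg\H{o} argument, the radial decreasing function on $\R^d$ equimeasurable with $|u|$ has Dirichlet integral at most $(1+o(1))\|\nabla u\|_2^2$. The sharp Sobolev inequality in $\R^d$ \cite{Tal} yields \eqref{aubin} for such $u$, without the last term, if $\delta$ is small. For general $u$ take a finite partition $\sum\chi_i^2=1$ near $K$ and use
$$
\|u\|^2_{2^*}\le\sum\|\chi_iu\|_{2^*}^2,\qquad\sum|\nabla(\chi_iu)|^2=|\nabla u|^2+u^2\sum|\nabla\chi_i|^2 .
$$

{\bf 2.} {\sl The embedding $H^1\subset L^2$ is compact.}
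Let $u_j\in C^1$ be bounded in $H^1$. By rectifiability, $\mu$ is carried by countably many compact sets $E$, on each of which some smooth map $F:X\to\R^d$ is injective with tangential Jacobian at least one. For smooth $\chi$ the currents $F_\#(T\res\chi u_j)$ form a bounded sequence in $BV(\R^d)$ with supports in a fixed compact set, because $\M(\partial(T\res u))\le\|\nabla u\|_1$. So they are precompact in $L^1(\R^d)$. As $\chi$ tends to the indicator function of $E$ in $L^2$, they converge in mass, uniformly in $j$. Hence $(u_j)$ is precompact in $L^1(E,\mu)$. A diagonal subsequence converges $\mu$-a.e., and then in $L^2$ by \eqref{aubin}.

{\bf 3.} Suppose that \eqref{sob} fails. For small $\eta>0$ the form $\E_\eta(u):=\E(u)+\eta\|u\|_2^2$ has
$$
I:=\inf\{\E_\eta(u):\ u\in H^1,\ \|u\|_{2^*}=1\}<\sigma^{2/d}.
$$
By Step 2, some minimizing sequence converges to a function $v$ weakly in $H^1$, strongly in $L^2$ and a.e. Put $z:=\int|v|^{2^*}$. The Brezis--Lieb lemma \cite{BL} and \eqref{aubin} give $I\ge Iz^{2/2^*}+\sigma^{2/d}(1-z)^{2/2^*}$. Thus $z=1$ and $v$ is a minimizer.

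Let $w$ be smooth with $\int|v|^{2^*}w=0$. The second variation gives $\E_\eta(vw)\ge(2^*-1)I\int|v|^{2^*}w^2$. The Euler--Lagrange equation, tested with $vw^2$, gives $\E_\eta(vw)=I\int|v|^{2^*}w^2+a_d\int v^2|\nabla w|^2$. As $2^*-2=d\,a_d$, we get
$$
d\,I\int|v|^{2^*}w^2\le\int v^2|\nabla w|^2 .
$$
Apply Lemma \ref{balance} to $|v|^{2^*}\mu$ and sum over the coordinates $w$ of $\Phi$. This yields $I\le\int e^{2\psi}v^2$. On the other hand, (H1) with $Y=v^2D\psi$, which is admissible by density, and \eqref{hess} give
$$
\int e^{2\psi}v^2\le\E(v)-a_d\int\Big|\nabla v-\frac{d-2}2v\nabla\psi\Big|^2-\int v^2\big|h+(D\psi)^\perp\big|^2 .
$$
Hence $I\le\E(v)<\E_\eta(v)=I$, a contradiction.
\end{proof}

\section{The functional $\mathcal J_\varepsilon$ and its maximizers}

For $A>0$ consider the inequality
\begin{equation}\label{IA}
Q\,V_l(T)\le A\,\big(\M_k(T)/A\big)^{Q/m}.
\end{equation}
It is \eqref{mainineq} with the constant $(A/\sigma)^{\alpha/Q}C^{rad}_{k,l,N}$.

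In this section we fix $l$, numbers $1-N<k_0\le k_1<l+1$, and a smooth positive function $A(k)$ on $[k_0,k_1]$. We assume that {\sl some cycle $T_0$ violates \eqref{IA} with $k=k_1$ and $A=A(k_1)$}. Choose a ball $K=\overline B_L(o)$ containing its support. For $0<\varepsilon<1$ put $\rho:=\sqrt{r^2+\varepsilon^2}$. For cycles $T$ in $K$ and $k\in[k_0,k_1]$ define
$$
P_k(T):=\int\rho^kd\|T\|,\qquad V(T):=\inf\Big\{\int\rho^ld\|S\|:\ \partial S=T,\ \operatorname{spt}S\subset K\Big\},
$$
$$
\mathcal J_\varepsilon(T,k):=Q\,V(T)-A(k)\big(P_k(T)/A(k)\big)^{Q/m}.
$$
Note that $m$, $c$ and $\alpha$ vary with $k$.

\begin{lemma}\label{extremal}
For all small $\varepsilon$, the functional $\mathcal J_\varepsilon$ has a maximizer $(T,k)$ with $T\ne0$. Put
$$
\mu:=\|T\|,\quad P:=P_k(T),\quad R:=\big(P/A(k)\big)^{1/m},\quad t:=\log(\rho/R),\quad\nu:=(D\rho)^\perp .
$$
{\rm (a)} $R\ge R_0$ for some $R_0>0$ independent of $\varepsilon$.
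\\
{\rm (b)} There is a normal field $\zeta$ with $|\zeta|\le c\,e^{\alpha t}$ such that, for all $C^1$ fields $Z$,
\begin{equation}\label{EL}
\int\rho^k\Big(\dv Z+\frac k\rho\langle D\rho,Z\rangle\Big)d\mu=d\int\rho^{k-1}\langle\zeta,Z\rangle\,d\mu .
\end{equation}
{\rm (c)} $T$ satisfies {\rm (H1)} with $\rho h=\zeta-(c-1)\nu$, and it satisfies {\rm (H2)}.
\\
{\rm (d)} If $k>k_0$, then $\displaystyle\frac QP\int\rho^kt\,d\mu\le\alpha\,\frac{A'(k)}{A(k)}$.
\end{lemma}

\begin{proof}
First, $\liminf_{\varepsilon\to0}V(T_0)\ge V_l(T_0)$. This is obvious if $l\ge0$. If $l<0$, the weights $\rho^l$ are uniformly bounded below on $K$ and increase as $\varepsilon\downarrow0$, so the claim follows from the compactness theorem, lower semicontinuity and monotone convergence. Also $P_{k_1}(T_0)\to\M_{k_1}(T_0)$. Hence $\mathcal J_\varepsilon(T_0,k_1)\ge j_0>0$ for all small $\varepsilon$.

For the cone with vertex $o$ we have $s\rho(x)\le\rho(H_sx)\le\rho(x)$. So \eqref{cone} gives
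\begin{equation}\label{linear}
V(T)\le\frac1{\min(N,Q)}\int\rho^{l+1}d\|T\|\le C\,P_k(T),
\end{equation}
with $C$ independent of $\varepsilon$ and $k$. Since $Q/m\ge Q/(k_1+d)>1$, a maximizing sequence has bounded masses. A subsequence converges in the flat norm in $K$ \cite[4.2.17]{Fed}. By \eqref{linear} and subadditivity, $V$ is continuous under flat convergence of cycles, while $P_k(T)$ is lower semicontinuous in $(T,k)$. So a maximizer exists. It satisfies $j_0\le QV(T)\le QCP$, which gives (a).

Write $G(x):=A(k)(x/A(k))^{Q/m}$. For every cycle $T'$ in $K$, maximality implies
\begin{equation}\label{compare}
G(P)-G(P_k(T'))\le Q\,V(T-T').
\end{equation}
Let $\Pi$ be the radial retraction onto $K$. Where $r>L$, its differential has norm at most $L/r$. As $k>-d$, it does not increase $P_k$. Let $\varphi_s$ be the flow of $Z$, which we may take compactly supported, and let $T':=(\Pi\circ\varphi_s)_\#T$. Then $P_k(T')\le P+s\,\delta P(Z)+o(s)$, where $\delta P(Z)$ is the left side of \eqref{EL}. The current swept out by the homotopy shows that $V(T-T')\le|s|\int\rho^l|Z^\perp|\,d\mu+o(s)$. Since $G'(P)=QR^\alpha/m$, we obtain from \eqref{compare}
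$$
|\delta P(Z)|\le mR^{-\alpha}\int\rho^l|Z^\perp|\,d\mu .
$$
Now (b) follows by $L^1$--$L^\infty$ duality, and the choice $Z=\rho^{-k}Y$ gives (H1).

If $x\le P$, then $G(P)-G(x)\ge R^\alpha(P-x)$. Take $E$, $W$ as in (H2) and $T':=T-T\res E+W$, and fill $T-T'$ by its cone with vertex $y$. Then \eqref{compare} gives
$$
\int_E\rho^kd\mu-\int\rho^kd\|W\|\le C_\varepsilon\,\delta\,\big(\mu(E)+\M(W)\big).
$$
Since $\rho^k$ is positive and continuous, (H2) follows.

Finally, for fixed $T$, the derivative of $\log\big(A(k)(P_k(T)/A(k))^{Q/m}\big)$ with respect to $k$ equals
$$
\frac Q{mP}\int\rho^kt\,d\mu-\frac\alpha m\frac{A'(k)}{A(k)} .
$$
At a maximizer with $k>k_0$ it is nonpositive. This proves (d).
\end{proof}

\section{Necessary conditions}

Let $C_{k,l,N}(X,o)$ be the best constant in an inequality of the form \eqref{mainineq} on $(X,o)$. Let $C_{k,l,N}\le C^{rad}_{k,l,N}$ be the best constant for smooth bounded sets in $\R^N$.

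\begin{lemma}\label{necessary}
Assume $\dim X=N$ or $l\ge0$. Then $C_{k,l,N}(X,o)\le C_{k,l,N}$. Moreover, $C_{k,l,N}(X,o)>0$ requires \eqref{adm}, and $C_{k,l,N}(X,o)=C^{rad}_{k,l,N}$ requires \eqref{FS}.
\end{lemma}

\begin{proof}
Identify $\R^N$ with a subspace of $T_oX$, and let $F$ be $\log_o$ followed by the orthogonal projection onto $\R^N$. Then $F$ is $1$-Lipschitz and $|F|^l\le r^l$. For a smooth bounded set $\Omega\subset\R^N$ and an integer $j\ge1$ let $T:=j\,(\exp_o)_\#\partial(\delta\Omega)$. By the constancy theorem, $F$ maps each filling of $T$ to $\delta\Omega$ with multiplicity $j$. Hence, as $\delta\to0$,
$$
V_l(T)\ge j\,\delta^Q\int_\Omega|x|^l,\qquad\M_k(T)=(1+o(1))\,j\,\delta^m\int_{\partial\Omega}|x|^k .
$$
So $C_{k,l,N}(X,o)\le j^{\alpha/Q}C_{k,l,N}$. This gives the first assertion and the necessity of $\alpha\ge0$. The other conditions follow from \cite[Lemma 4.1 and Theorem 4.1]{ABCMP}: $C_{k,l,N}>0$ implies $k\ge l(N-1)/N$, and $C_{k,l,N}=C_{k,l,N}^{rad}$ implies \eqref{FS}.
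\end{proof}

\section{Main results}

\subsection{Two estimates for the maximizers.}
Let $(T,k)$ be given by Lemma \ref{extremal}. Integrals are taken with respect to $\mu$, and $C$ denotes constants independent of $\varepsilon$. Put $s:=|\nabla\rho|$ and $\xi:=\varepsilon^2/\rho^2$. Since $\rho D\rho=D(r^2/2)$,
\begin{equation}\label{rho}
s^2+|\nu|^2=1-\xi,\qquad\dv(\rho D\rho)\ge d .
\end{equation}

\begin{lemma}\label{square}
Suppose that $k=k_0$ and $\lambda:=c/\alpha\ge1$. Let $\beta\ge1$ be a fixed number with
\begin{equation}\label{beta}
\gamma:=\beta c\ge1,\qquad m\le(d-2)\beta+\frac2\beta ,
\end{equation}
and put $\Lambda:=\sup_{x>0}x^{-\lambda}\big(1+\gamma(x-1)\big)$. Then
$$
\sigma^{2/d}\le(\Lambda+C\varepsilon^2)\,A(k_0)^{2/d}.
$$
\end{lemma}

\begin{proof}
Let $\theta:=\beta-1\ge0$, $u:=\rho^{(d-2)\theta/2}$ and $w:=u^2/\rho^2$. If $d=2$, then $u=1$, and we read $\|u\|_{2^*}$ as $1$. Proposition \ref{sobolev} gives
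\begin{equation}\label{s1}
\sigma^{2/d}\|u\|_{2^*}^2\le\int w\Big(|\rho h|^2+\frac{d-2}d\theta^2s^2\Big).
\end{equation}
By (H1) with $Y=w\rho D\rho$, and by \eqref{rho},
$$
0\le\int w\Big(\langle\rho h,\nu\rangle-1-\frac{(d-2)\theta-2}d\,s^2\Big).
$$
We add $2\theta$ times this inequality to \eqref{s1} and get $\sigma^{2/d}\|u\|_{2^*}^2\le\int wU$, where
$$
U:=|\rho h+\theta\nu|^2-\theta^2|\nu|^2-2\theta-\frac{(d-2)\theta^2-4\theta}d\,s^2 .
$$
Now $\rho h+\theta\nu=\zeta+(\beta-c)\nu$, and $c\le\beta$ by \eqref{beta}. Put $x:=e^{2\alpha t}$, so that $|\zeta|^2\le c^2x$. By convexity,
$$
|\zeta+(\beta-c)\nu|^2\le\frac\beta c|\zeta|^2+\beta(\beta-c)|\nu|^2\le\gamma x+(\beta^2-\gamma)|\nu|^2 .
$$
Let $B:=\gamma-1-2\theta$. Then $\beta^2-\gamma-\theta^2=-B$, and the second condition in \eqref{beta} says precisely that $dB\le(d-2)\theta^2-4\theta$. Therefore
\begin{equation}\label{U}
U\le\gamma x-2\theta-B(s^2+|\nu|^2)=1+\gamma(x-1)+B\xi .
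\end{equation}

We claim that $U\le(\Lambda+C\varepsilon^2)x^\lambda$. This is clear if $B\le0$. If $B>0$, then $\theta>0$. At points where $x\le2\theta/\gamma$, the middle expression in \eqref{U} is nonpositive. At all other points $\rho$ is bounded below by Lemma \ref{extremal}(a), so that $B\xi\le C\varepsilon^2x^\lambda$. This proves the claim.

Since $wx^\lambda=R^{-2m/d}u^2\rho^{2k/d}$, H\"older's inequality gives
$$
\int wx^\lambda\le R^{-2m/d}P^{2/d}\|u\|_{2^*}^2=A(k_0)^{2/d}\|u\|_{2^*}^2 ,
$$
and the lemma follows.
\end{proof}

\begin{lemma}\label{logmoment}
If $\alpha\le1$ and $m\ge2\alpha$, then $\int\rho^kt\ge-C\sqrt\varepsilon\,P$.
\end{lemma}

\begin{proof}
Take $Z=\phi(t)\rho D\rho$ in \eqref{EL}, with $\phi\ge0$. By \eqref{rho} and the bound on $\zeta$,
\begin{equation}\label{mink}
\int\rho^k\Big(\phi(t)\big(m-k\xi-m\,e^{\alpha t}|\nu|\big)+\phi'(t)s^2\Big)\le0 .
\end{equation}
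We choose $\phi(t)=\frac1m(\frac1\alpha-t)_+$. This is allowed by approximation, because $s=0$ a.e.\ on $\{t=1/\alpha\}$. With $\Xi:=(1-\alpha t)e^{\alpha t}\le1$ we obtain
$$
\int_{\{\alpha t<1\}}\rho^kt\ge\int_{\{\alpha t<1\}}\rho^k\Big(\frac{1-\Xi|\nu|}\alpha-\frac{s^2}m-k\phi\xi\Big).
$$
Since $s^2/m\le(1-|\nu|^2)/(2\alpha)$, it follows that
\begin{equation}\label{logest}
\begin{split}
\int\rho^kt\ge{}&\frac1\alpha\int_{\{\alpha t<1\}}\rho^k\Big(\tfrac12(1-|\nu|)^2+(1-\Xi)|\nu|\Big)\\
&+\frac1\alpha\int_{\{\alpha t\ge1\}}\rho^k-k\int\rho^k\phi\,\xi .
\end{split}
\end{equation}
Only the last term can be negative, and only if $k>0$. In that case $m-k\xi-s^2\ge d-1\ge1$. So \eqref{mink}, with $e^{-t}$ in place of $\phi$, gives $\int\rho^ke^{-t}\le m\int\rho^ke^{-(1-\alpha)t}$. By H\"older's inequality, $\int\rho^ke^{-t}\le m^{1/\alpha}P$. Finally,
$$
\phi\,\xi\le\phi\,\xi^{1/4}=\sqrt{\varepsilon/R}\;\phi(t)e^{-t/2}\le C\sqrt\varepsilon\,e^{-t},
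$$
because $R\ge R_0$ and $\alpha\ge l+1-k_1>0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, case (i).}
By \eqref{cone} with $y=o$ and $F=r^l$ we have $QV_l(T)\le\M_{l+1}(T)$. This is \eqref{mainineq}. Here and in the other cases, the optimality of the constant follows from Lemma \ref{necessary}. \qed

\subsection{Proof of Theorem \ref{main}, cases (ii) and (iii).}
Define $k_*(l):=l+1-\alpha_*$, where
\begin{equation}\label{kstar}
\alpha_*:=\frac QN\quad\text{if }l\le0,\qquad
\alpha_*:=\frac{Q-\sqrt{Q^2-12(N-3)}}6\quad\text{if }l>0 .
\end{equation}
We first check that the assumptions imply $k\ge k_*(l)$. For $l\le0$ this is \eqref{adm}. Let $l>0$ and $N\ge4$. Condition {\bf (iii)} says that $3\alpha^2-Q\alpha+d-2\ge0$. Together with $m\ge d\alpha$ it gives $\alpha\le1$. The polynomial is negative at $1$, and $\alpha_*$ is its smaller root. Hence $\alpha\le\alpha_*<1$.

At $k=k_*(l)$ we have $0<\alpha\le1$. Moreover $m=d\alpha$ if $l\le0$, and $m=(d-2)/\alpha+2\alpha$ if $l>0$. In both cases
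\begin{equation}\label{base}
d\alpha\le m\le\frac{d-2}\alpha+2\alpha\qquad\text{at }k=k_*(l).
\end{equation}
In particular $\alpha\le1$ and $m\ge2\alpha$ for all $k\ge k_*(l)$.

Suppose that \eqref{mainineq} fails for some $k_1\in[k_*(l),l+1)$. Put $k_0:=k_*(l)$ and
$$
A(k):=\sigma\,e^{-\tau(1+k-k_0)},
$$
where $\tau>0$ is so small that \eqref{IA} fails for $k_1$ and $A(k_1)$. Let $(T,k)$ be the maximizer from Lemma \ref{extremal}.

If $k>k_0$, then Lemma \ref{extremal}(d) and Lemma \ref{logmoment} give
$$
-QC\sqrt\varepsilon\le-\alpha\tau\le-(l+1-k_1)\tau .
$$
If $k=k_0$, then by \eqref{base} we may take $\beta=1/\alpha$ in Lemma \ref{square}. Then $\gamma=\lambda\ge1$, and $\Lambda=1$ by Bernoulli's inequality. Hence
$$
1\le(1+C\varepsilon^2)\,e^{-2\tau/d}.
$$
Both alternatives are impossible for small $\varepsilon$. \qed

\medskip
The same computation identifies the extremal domains.

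\begin{theorem}\label{equality}
Let $\dim X=N$ and $k_*(l)<k<l+1$. Let $\Omega\ne\emptyset$ be a bounded open set with $C^2$ boundary. Equality holds in \eqref{mainineq} for $T=\partial\Omega$ if and only if $\Omega$ is a geodesic ball centered at $o$ on which the metric is flat.
\end{theorem}

\begin{proof}
Flat centered balls give equality. Conversely, assume equality, and use the notation above with $\varepsilon=0$ and $A\equiv\sigma$. Inequality \eqref{mainineq} holds for all deformations of $\Omega$ and for all exponents near $k$. So \eqref{EL} holds for fields vanishing near $o$, with $|\zeta|=ce^{\alpha t}$, and $\int r^kt=0$. If $o\in\partial\Omega$, cutting off the field of Lemma \ref{logmoment} at distance $\delta$ from $o$ causes an error $O(\delta^m|\log\delta|)$. Therefore \eqref{logest} holds with $\xi=0$, and it forces $|\nu|=1$ and $t=0$ on $\partial\Omega$. Thus $\Omega=B_R(o)$, and its boundary has area $\sigma R^d$. For each normal Jacobi field $J$ along a radial geodesic with $J(0)=0$, the quotient $|J(r)|/r$ is nondecreasing. Equality of the areas makes all these quotients constant on $(0,R]$. So $\exp_o$ is an isometry on the ball of radius $R$.
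\end{proof}

\subsection{Proof of Theorem \ref{almost}.}
By Theorem \ref{main} we may assume that $l>0$, $\alpha>0$, and that {\bf (iii)} fails. Then $c>1$. The function $(d-2)\beta+2/\beta$ increases on $[1,\infty)$, so it takes the value $m$ at a unique $\beta>1$. For $\gamma=\beta c$ we find
$$
\gamma-1=\frac{d-2}d(\beta^2-1),\qquad
\gamma-c^2=\frac{2c}{d\beta}(\beta^2-1)\le\frac2{d-2}(\gamma-1).
$$
By \eqref{FS}, $\lambda=c/\alpha\ge c^2>1$. Since {\bf (iii)} fails, $1/\alpha<\beta$, that is, $\lambda<\gamma$. It follows that $\gamma-\lambda\le\frac2{d-4}(\lambda-1)$. The supremum defining $\Lambda$ is attained at $x=\frac{\lambda(\gamma-1)}{\gamma(\lambda-1)}$, and
\begin{align*}
\log\Lambda&=\lambda\log\frac\gamma\lambda-(\lambda-1)\log\frac{\gamma-1}{\lambda-1}
=\int_\lambda^\gamma\frac{y-\lambda}{y(y-1)}\,dy\\
&\le\frac{(\gamma-\lambda)^2}{2\lambda(\lambda-1)}\le\frac2{(d-4)^2}.
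\end{align*}
Apply Lemmas \ref{extremal} and \ref{square} with $k_0=k_1=k$. They show that \eqref{IA} cannot fail for any $A<\sigma\Lambda^{-d/2}$. Since $d\alpha\le m<Q$,
$$
\frac{C_{k,l,N}(X,o)}{C^{rad}_{k,l,N}}\ge\Lambda^{-d\alpha/(2Q)}\ge\Lambda^{-1/2}\ge e^{-1/(N-5)^2}.
$$
This completes the proof. \qed

\medskip
These results and the Euclidean theorem of \cite{FLZ} suggest the following statement, which we leave open.

\begin{conjecture}
In Theorem \ref{main}, conditions {\bf (i)}--{\bf (iii)} can be replaced by \eqref{FS}.
\end{conjecture}

\section{Applications}

In this section $\dim X=N$, and integrals over $X$ refer to the Riemannian volume.

\subsection{P\'olya--Szeg\H{o} principle}
For $u\in C_0^\infty(X)$ let $u^\star$ be the nonnegative, radial, nonincreasing function on $\R^N$ such that
$$
\int_{\{u^\star>s\}}|x|^l\,dx=v(s):=\int_{\{|u|>s\}}r^l\qquad\forall s>0 .
$$

\begin{theorem}\label{ps}
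Let $1<p<\infty$ and $\kappa:=C_{k,l,N}(X,o)/C^{rad}_{k,l,N}>0$. Then
$$
\int_X r^{pk+(1-p)l}|Du|^p\ge\kappa^p\int_{\R^N}|x|^{pk+(1-p)l}|Du^\star|^p\,dx .
$$
Under the assumptions of Theorem \ref{main} we have $\kappa=1$.
\end{theorem}

\begin{proof}
We argue as in \cite[Theorem 8.1]{ABCMP}. Let $E(s)$ be the integral on the left, restricted to $\{|u|>s\}$. The coarea formula, the isoperimetric inequality and H\"older's inequality give, for $0<s_1<s_2$,
$$
\kappa\,C^{rad}_{k,l,N}\int_{s_1}^{s_2}v^{m/Q}ds\le\big(E(s_1)-E(s_2)\big)^{1/p}\big(v(s_1)-v(s_2)\big)^{1-1/p}.
$$
Hence the profile of $u^\star$ is locally absolutely continuous on $(0,\infty)$, and
$$
-E'\ge\kappa^p\,\big(C^{rad}_{k,l,N}v^{m/Q}\big)^p(-v')^{1-p}\quad\text{a.e.\ in }(0,\max|u|).
$$
The integral of the right side is $\kappa^p$ times the weighted energy of $u^\star$.
\end{proof}

\subsection{Caffarelli--Kohn--Nirenberg inequalities}
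Let
\begin{equation}\label{cknass}
1<p<q<\infty,\quad\frac1p-\frac1q\le\frac1N,\quad\Theta:=\frac Np-1+a>0,\quad b:=\Theta-\frac Nq ,
\end{equation}
and define
$$
S_{a,p,q}(X,o):=\inf_{u\in C_0^\infty(X)\setminus\{0\}}\frac{\int_Xr^{ap}|Du|^p}{\big(\int_Xr^{bq}|u|^q\big)^{p/q}} .
$$
Let $S^{rad}_{a,p,q,N}$ be the same infimum over radial functions on $\R^N$. The symmetry breaking threshold of Caldiroli and Musina \cite{CalMus} is the case of equality in
\begin{equation}\label{CM}
\Theta^2\Big(\frac qp-1\Big)\Big(q+1-\frac qp\Big)\le N-1 .
\end{equation}

\begin{theorem}\label{ckn}
Assume \eqref{cknass} and $N\ge3$. If $b\le0$, or if $N\ge4$ and
\begin{equation}\label{cknrange}
\Theta^2\Big(\frac qp-1\Big)\Big(q+3-\frac{3q}p\Big)\le N-3 ,
\end{equation}
then $S_{a,p,q}(X,o)=S^{rad}_{a,p,q,N}$ for every $N$-dimensional Cartan--Hadamard manifold $X$ and every $o\in X$. If $N\ge6$ and \eqref{CM} holds, then
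$$
e^{-p/(N-5)^2}S^{rad}_{a,p,q,N}\le S_{a,p,q}(X,o)\le S^{rad}_{a,p,q,N}.
$$
\end{theorem}

\begin{proof}
The upper bound follows by concentrating radial test functions at $o$. For the lower bounds take $l:=bq$ and $k:=a+l(1-1/p)$. Then $pk+(1-p)l=ap$ and
$$
Q=q\Theta,\qquad\alpha=\Theta\Big(\frac qp-1\Big),\qquad m=\Theta\Big(q+1-\frac qp\Big).
$$
So \eqref{cknass} gives \eqref{adm}. The conditions $b\le0$, \eqref{cknrange} and \eqref{CM} become {\bf (ii)}, {\bf (iii)} and \eqref{FS}, respectively. Passing from $u$ to $u^\star$ preserves the denominator. Since $u^\star$ is bounded with compact support and $\Theta>0$, it can be approximated in both norms by smooth radial functions. It remains to apply Theorems \ref{main}, \ref{almost} and \ref{ps}.
\end{proof}

\subsection{An eigenvalue problem}
For a bounded domain $\Omega\subset X$ and $1<p<\infty$ put
$$
\lambda_1(\Omega):=\inf_{u\in C_0^\infty(\Omega)\setminus\{0\}}\frac{\int_\Omega r^{pk+(1-p)l}|Du|^p}{\int_\Omega r^l|u|^p}.
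$$
Let $\Omega^\star\subset\R^N$ be the centered ball with $\int_{\Omega^\star}|x|^l\,dx=\int_\Omega r^l$. Theorem \ref{ps} has the following immediate consequence.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, $\lambda_1(\Omega)\ge\lambda_1(\Omega^\star)$.
\end{corollary}

\end{document}
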